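\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hno}{\mathcal H^{N-1}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Fb}{\overline{\mathcal F}}
\newcommand{\Bb}{\overline{\mathcal B}}
\newcommand{\tb}{\overline{\tau}}
\newcommand{\mb}{\overline{\mu}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}

\title[Relaxation with signed contact terms]{On the relaxation of linear growth functionals with signed contact terms on Lipschitz domains}
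\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relaxation, contact energies, functions of bounded variation, cell formula}
\subjclass[2020]{49J45, 49Q20, 26B30}

\begin{document}

\begin{abstract}
We determine the $L^1$ relaxation of a bulk energy with linear growth coupled with a contact energy that may be unbounded from below, for vector-valued maps on an arbitrary Lipschitz domain. With no convexity, continuity, or coercivity, the relaxed functional is either identically $-\infty$ or equal on $BV$ to the relaxed bulk energy plus a boundary integral. For coercive bulk densities with a recession function, the boundary density is given by a half-space cell formula, except possibly at one critical strength of the contact term. We show by an autonomous convex example that the exception occurs: there the relaxed density distinguishes curved from flat parts of the boundary with the same normal. We also characterize the smooth anisotropies for which the cell formula reduces to a Yosida transform.
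\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In models of wetting and capillarity, the interaction of a material with the walls of its container $\Omega\subset\R^N$ is described by a surface integral that competes with the bulk energy. This leads to functionals of the form
\begin{equation}\label{F}
\F(u)\coloneqq\int_\Omega f(x,u,\nabla u)\,dx+\int_{\partial\Omega}\tau(x,u)\,d\hno,\qquad u\in W^{1,1}(\Omega;\R^M),
\end{equation}
where $f$ grows linearly in the gradient and $\tau$ can take either sign. The two terms scale in the same way near the boundary, and Modica \cite{Mo} observed that already for $f=\sigma|\nabla u|$ there are two obstructions to lower semicontinuity in $L^1$.
\begin{enumerate}[label=(E.\arabic*)]
\item\label{E1} \emph{Boundary layers.} If $\tau$ is too steep, it pays to change the trace across a thin layer.
\item\label{E2} \emph{Concentration.} If $\tau$ is sufficiently negative at infinity, it pays to let $u$ blow up at a corner.
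\end{enumerate}
Cristoferi and Gravina \cite{CG} computed the relaxation for $f=\sigma|\nabla u|$ and $\tau(x,p)\ge -c(x)-L(x)|p|$ with $L\le\sigma$. They assume that $\partial\Omega$ is of class $C^2$, or that it is of class $C^1$ outside a closed $\hno$-null set and $Lq_{\partial\Omega}\le(1-2\e_0)\sigma$, where $q_{\partial\Omega}$ is the local trace constant of \cite{AG,Gi}. Then \ref{E2} is excluded, and \ref{E1} replaces $\tau$ by its Yosida transform $\inf_q\{\tau(x,q)+\sigma|p-q|\}$. Thus the geometry of $\Omega$ restricts the admissible densities but does not appear in the formula. General Lipschitz domains were left open.

Conditions that rule out \ref{E2} have a long history in scalar capillarity, beginning with Emmer \cite{Em}, Finn and Gerhardt \cite{FG}, and Giusti \cite{Gi}. The constant $q_{\partial\Omega}$ has recently been computed for a class of cones in \cite{CV26}. Ficola and Schmidt \cite{FS} treat scalar convex integrands with a linear term given by a signed measure, using the coarea formula.

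In the vectorial case, Fonseca and Leoni \cite{FL} consider quasiconvex $f$ on $C^2$ domains, under a bound on $\nabla_p\tau$ that prevents both obstructions. Bouchitt\'e, Fonseca, and Mascarenhas \cite{BFM2} allow \ref{E1} and describe the relaxed surface energy by cell problems, but require it to be nonnegative. Concentration at the boundary for sequences bounded in $BV$ is analyzed by Bene\v sov\'a, Kr\"omer, and Kru\v z\'ik \cite{BKK} and by Ba\'ia, Kr\"omer, and Kru\v z\'ik \cite{BaKK}, in connection with quasiconvexity at the boundary \cite{BM}.

Here we allow both obstructions at once, for general $f$ and $\tau$ and on every Lipschitz domain, and we answer three questions. Is the relaxation an integral functional, or can corners and edges carry energy? What is its boundary density? Does this density depend on $\partial\Omega$ only through the normal?

\subsection{Statement of the main results}

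Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set with Lipschitz boundary and outer normal $\nu(x)$, and let $M\ge1$. We write $\lambda$ for the restriction of $\hno$ to $\partial\Omega$, use the same symbol for a function and its trace, and equip matrices with the Euclidean norm. For some $\beta>0$ we assume the following.
\begin{enumerate}[label=(H.\arabic*)]
\item\label{H1} $f\colon\Omega\times\R^M\times\R^{M\times N}\to\R$ is Borel and $0\le f(x,p,\xi)\le\beta(1+|\xi|)$.
\item\label{H2} $\tau\colon\partial\Omega\times\R^M\to(-\infty,\infty]$ is Borel, $\tau(x,p)\ge-c(x)-\beta|p|$ for some real-valued $c\in L^1(\partial\Omega)$, and $\F(\tilde u)<\infty$ for some $\tilde u\in W^{1,1}(\Omega;\R^M)$.
\end{enumerate}
Let $\B(u)$ be the first integral in \eqref{F}. We extend $\F$ and $\B$ by $+\infty$ to $L^1(\Omega;\R^M)$, and denote by $\Fb$ and $\Bb$ their lower semicontinuous envelopes in that space.

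\begin{theorem}\label{thm:rep}
Under \ref{H1} and \ref{H2}, exactly one of the following holds:
\begin{itemize}
\item[$(i)$] $\Fb\equiv-\infty$;
\item[$(ii)$] $\Fb>-\infty$ everywhere, and there is a Carath\'eodory function $\tb\le\tau$, uniformly Lipschitz in $p$ and with $\tb(\cdot,0)\in L^1(\partial\Omega)$, such that
\begin{equation}\label{rep}
\Fb(u)=\Bb(u)+\int_{\partial\Omega}\tb(x,u)\,d\hno\qquad\text{for all }u\in BV(\Omega;\R^M).
\end{equation}
\end{itemize}
\end{theorem}

The functional $\Bb$ is the classical one, computed under the usual hypotheses in \cite{AD,FM}. Proposition \ref{prop:local} expresses $\tb$ through minimum problems in small balls. To obtain a formula on a half-space we add one assumption.
\begin{enumerate}[label=(H.\arabic*),start=3]
\item\label{H3} $f(x,p,\xi)\ge\alpha|\xi|$ for some $\alpha>0$. Moreover, there is a continuous function $f^\infty$ on $\overline\Omega\times\R^M\times\R^{M\times N}$, positively $1$-homogeneous in $\xi$, such that for all $K,\e>0$ there is $C$ with
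\[
|f(x,p,\xi)-f^\infty(x,p,\xi)|\le\e|\xi|+C\qquad\text{whenever }|p|\le K.
\]
\end{enumerate}
For a unit vector $\nu$, let $B_\nu\coloneqq\{y:|y|<1,\ y\cdot\nu<0\}$. Let $D_\nu$ and $S_\nu$ be the flat and the spherical part of $\partial B_\nu$, and set $\omega\coloneqq\hno(D_\nu)$.

\begin{definition}
For $\nu=\nu(x)$ and $v\in W^{1,1}(B_\nu;\R^M)$ we set
\[
E_x(v)\coloneqq\int_{B_\nu}f^\infty(x,v(y),\nabla v(y))\,dy+\int_{D_\nu}\tau(x,v(y))\,d\hno(y).
\]
The \emph{cell density} is
\begin{equation}\label{cell}
\hat\tau(x,p)\coloneqq\omega^{-1}\inf\{E_x(v):v=p\text{ on }S_\nu\}.
\end{equation}
We call $\F$ \emph{subcritical} if, for some $\e>0$, the functional $\F(u)-\e\int_\Omega|\nabla u|\,dx$ is bounded from below on the Sobolev maps of some ball of $L^1(\Omega;\R^M)$.
\end{definition}

\begin{theorem}\label{thm:cell}
Assume \ref{H1}--\ref{H3} and $\Fb\not\equiv-\infty$. Then, for $\lambda$-a.e.\ $x$ and all $p$, we have $\tb(x,p)\le\hat\tau(x,p)$. Equality holds in each of the following cases.
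\begin{itemize}
\item[$(i)$] $\F$ is subcritical. In this case we also have $\Fb=+\infty$ outside $BV(\Omega;\R^M)$.
\item[$(ii)$] $M=1$ and $f^\infty$ is convex in $\xi$. In this case
\begin{equation}\label{scalar}
\hat\tau(x,p)=\inf_{q\in\R}\left\{\tau(x,q)+\int_0^1f^\infty\big(x,p+t(q-p),(q-p)\nu(x)\big)\,dt\right\}.
\end{equation}
\end{itemize}
\end{theorem}

Subcriticality fails only at the edge of the range in which the problem is meaningful.

\begin{corollary}\label{cor:threshold}
Assume \ref{H1}--\ref{H3}, and for $s>0$ let $\F_s$ be the functional with contact density $s\tau$. There is $s_c\in(0,\infty]$ such that $\F_s$ is subcritical for $s<s_c$, and its relaxation is identically $-\infty$ for $s>s_c$.
\end{corollary}

In Proposition \ref{prop:threshold} we identify $1/s_c$ with a local trace constant. At $s=s_c$ the cell formula can fail, even for convex $f$ and for data that do not depend on $x$.

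\begin{theorem}\label{thm:curv}
Let $N=2$, $M=7$, and $f(\xi)\coloneqq|\xi|+|\xi_{12}-\xi_{21}|$. For every $\e>0$ there are a Lipschitz function $\tau\colon\R^7\to\R$ and a set $G\subset\mathbb S^1$ with $\mathcal H^1(\mathbb S^1\setminus G)<\e$ such that $\Fb>-\infty$ on every domain of class $C^2$, and:
\begin{itemize}
\item[$(i)$] $\hat\tau(x,0)=0$ whenever $\nu(x)\in G$, and $\tb(x,0)=0$ a.e.\ on every straight piece of $\partial\Omega$ whose normal lies in $G$;
\item[$(ii)$] if $\Omega$ is the unit disc, then $\tb(x,0)=-1$ for a.e.\ $x\in\partial\Omega$.
\end{itemize}
\end{theorem}

Our last result decides when \eqref{cell} can be computed by one-dimensional transitions. Fix $x$ and $\nu=\nu(x)$, suppose that $f^\infty(x,p,\xi)=h(\xi)$, and omit $x$ from the notation. The Yosida transform associated with $h$ is
\[
\tau_Y(p)\coloneqq\inf_{q\in\R^M}\{\tau(q)+h((q-p)\otimes\nu)\}.
\]

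\begin{theorem}\label{thm:yosida}
Let $h$ be rank-one convex and positively $1$-homogeneous, with $\alpha|\xi|\le h(\xi)\le\beta|\xi|$, and of class $C^2$ near $a\otimes\nu$ for every $a\ne0$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\hat\tau=\tau_Y$ for every Borel function $\tau\colon\R^M\to(-\infty,\infty]$ whose negative part has at most linear growth;
\item[$(ii)$] $\int_{D_\nu}h(v\otimes\nu)\,d\hno\le\int_{B_\nu}h(\nabla v)\,dy$ for all $v\in W^{1,1}(B_\nu;\R^M)$ vanishing on $S_\nu$;
\item[$(iii)$] $D^2h(a\otimes\nu)[a_1\otimes\nu,\,a\otimes b]=0$ for all $a\in\R^M\setminus\{0\}$, $a_1\in\R^M$, and $b\in\R^N$.
\end{itemize}
If they fail, there are $\theta<1$ and a bounded $\tau$ with $\tau(p)-\tau(q)\le\theta h((q-p)\otimes\nu)$ for all $p,q$, such that $\hat\tau(0)<\tau(0)=\tau_Y(0)$.
\end{theorem}

\subsection{Discussion of the assumptions and additional remarks}

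By Theorem \ref{thm:rep}, concentration on an $\hno$-null set never produces a finite amount of energy. The reason is that such a gain would be available to every competitor, and could therefore be collected again and again. The theorem includes Dirichlet and obstacle conditions, since $\tau$ may be infinite. Its proof needs no bound in $BV$ on the approximating sequences. This matters, because the effect in Theorem \ref{thm:curv} is produced by sequences that are unbounded in $BV$.

Condition $(iii)$ of Theorem \ref{thm:yosida} holds when $M=1$ and when $h=\sigma|\cdot|$. Moreover, Giusti's weighted trace inequality (see \cite[Lemma 2.11]{CG}) shows that the hypothesis $Lq_{\partial\Omega}\le(1-2\e_0)\sigma$ implies subcriticality. Hence the formula of \cite{CG} is valid on all Lipschitz domains. Their result for $C^2$ domains is a special case of Proposition \ref{prop:C2}.

Condition $(iii)$ is restrictive, however. Let $M=N$ and $h(\xi)=\sqrt{|\xi|^2+(\operatorname{tr}\xi)^2}$. If $a$ is a unit vector orthogonal to $\nu$, then
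\[
D^2h(a\otimes\nu)[\nu\otimes\nu,a\otimes a]=1 .
\]
For this frame-indifferent convex energy the Yosida formula therefore fails in every direction. The analogue of Modica's Lipschitz condition, even in strict form, does not give lower semicontinuity.

Two cases remain outside our results. At the critical value we do not describe $\Fb$ outside $BV$, where it may be finite (see \cite[Section 1.2]{CG}). Also, bounded degenerate weights as in \cite{FL} are covered by Theorem \ref{thm:rep} but not by Theorem \ref{thm:cell}.

We use several established techniques: De Giorgi's slicing argument, the blow-up method of Fonseca and M\"uller \cite{FM}, the comparison with local Dirichlet problems of \cite{BFM1}, and calibrations of the form $\dive\Phi(u)$, familiar from jointly convex integrands \cite{AFP}. Cell problems for nonnegative contact terms go back to \cite{BFM2}. To our knowledge, the new points are the treatment of signed densities in Theorems \ref{thm:rep} and \ref{thm:cell}, the dependence on curvature, and the criterion in Theorem \ref{thm:yosida}.

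\subsection{Plan of the paper}
Section \ref{sec:prelim} contains a reduction to Lipschitz densities and a gluing lemma. Theorem \ref{thm:rep} is proved in Section \ref{sec:rep}. The two inequalities between $\tb$ and $\hat\tau$ occupy Sections \ref{sec:liminf} and \ref{sec:limsup}. Section \ref{sec:crit} deals with the critical value and Section \ref{sec:yosida} with the Yosida transform.

\section{Preliminary results}\label{sec:prelim}

For standard facts on $BV$ functions we refer to \cite{AFP,EG}. We often omit domain and target from the notation for function spaces, and write $\|\cdot\|_1$ for the norm of $L^1(\Omega)$. Constant maps are identified with their values.

\subsection{Boundary layers}

For a bounded Lipschitz open set $U$ and $\delta>0$, let
\[
U_\delta\coloneqq\{x\in U:\dist(x,\partial U)<\delta\},\qquad \varphi_\delta\coloneqq\big(1-\dist(\cdot,\partial U)/\delta\big)^+ .
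\]

\begin{lemma}\label{lem:layer}
There is a constant $C_U$ with the following properties.
\begin{itemize}
\item[$(i)$] If $u\in BV(U;\R^M)$ and $\psi\in C(\overline U)$ is nonnegative, then
\[
\limsup_{\delta\to0}\frac1\delta\int_{U_\delta}\psi|u|\,dx\le C_U\int_{\partial U}\psi|u|\,d\hno .
\]
\item[$(ii)$] If $v\in W^{1,1}(U;\R^M)$ and $g\in L^1(\partial U;\R^M)$, there are $v_\delta\in W^{1,1}(U;\R^M)$ with trace $g$ such that $v_\delta=v$ outside $U_\delta$, $v_\delta\to v$ in $L^1$, and
\[
\limsup_{\delta\to0}\int_{U_\delta}(1+|\nabla v_\delta|)\,dx\le C_U\int_{\partial U}|g-v|\,d\hno .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Locally $U=\{x_N>\gamma(x')\}$ with $\gamma$ Lipschitz, and $U_\delta\subset\{0<x_N-\gamma(x')<C\delta\}$. The averages of $|u(x',\gamma(x')+t)|$ over $0<t<C\delta$ converge in $L^1(dx')$ to the modulus of the trace (see \cite[Section 5.3]{EG}). A partition of unity gives $(i)$. By Gagliardo's theorem \cite{Ga} there is $w\in W^{1,1}(U;\R^M)$ with trace $g-v$. Then $(ii)$ follows from $(i)$ on setting $v_\delta\coloneqq v+\varphi_\delta w$.
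\end{proof}

\subsection{Reduction to Lipschitz densities}

Let $\Lambda\coloneqq\beta\max\{2,C_\Omega,C_{B_\nu}\}$, which does not depend on $\nu$, and define
\[
\tau_\Lambda(x,p)\coloneqq\inf_{q\in\R^M}\{\tau(x,q)+\Lambda|p-q|\}.
\]

\begin{lemma}\label{lem:reduction}
The function $\tau_\Lambda$ is Carath\'eodory and $\Lambda$-Lipschitz in $p$, and $\tau_\Lambda(\cdot,0)\in L^1(\partial\Omega)$. Replacing $\tau$ by $\tau_\Lambda$ does not change $\Fb$. Under \ref{H3} it does not change $\hat\tau$ either, and after this replacement
\begin{equation}\label{penal}
\omega\,\hat\tau(x,p)=\inf\left\{E_x(v)+\Lambda\int_{S_\nu}|v-p|\,d\hno:v\in W^{1,1}(B_\nu;\R^M)\right\}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
-c(x)-\beta|p|\le\tau_\Lambda(x,p)\le\tau(x,\tilde u(x))+\Lambda|p-\tilde u(x)|,
\]
and $\tau(\cdot,\tilde u)$ is integrable. Measurability in $x$ follows from the projection theorem \cite[Chapter III]{CV}. This proves the first assertion.

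Let $v\in W^{1,1}$ and $\e>0$. The measurable selection theorem \cite[Chapter III]{CV} gives a measurable $g$ such that $\tau(x,g)+\Lambda|g-v|\le\tau_\Lambda(x,v)+\e$ a.e.\ on $\partial\Omega$. Then
\[
(\Lambda-\beta)|g-v|\le\tau_\Lambda(x,v)+\e+c+\beta|v|,
\]
so $g$ is integrable. With $v_\delta$ as in Lemma \ref{lem:layer}, we get
\[
\Fb(v)\le\limsup_{\delta\to0}\F(v_\delta)\le\B(v)+\int\big(\Lambda|g-v|+\tau(x,g)\big)\,d\lambda\le\B(v)+\int\big(\tau_\Lambda(x,v)+\e\big)\,d\lambda .
\]
The functional with density $\tau_\Lambda$ thus lies between $\Fb$ and $\F$, and so it has the same envelope.

Now apply the same construction in $B_\nu$, with $x$ fixed and with $g\coloneqq p$ on $S_\nu$. It shows that the infimum in \eqref{cell} for $\tau$ is at most the infimum in \eqref{penal} for $\tau_\Lambda$. The latter is at most the infimum in \eqref{cell} for $\tau_\Lambda$, which is at most that for $\tau$. All three therefore coincide.
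\end{proof}

The lemma also applies to $f-\e|\xi|$ when $\e\le\alpha$, so subcriticality is unaffected by the replacement. \emph{From now on we replace $\tau$ by $\tau_\Lambda$.} After enlarging $c$, we have
\[
|\tau(x,p)-\tau(x,q)|\le\Lambda|p-q|,\qquad|\tau(x,p)|\le c(x)+\Lambda|p|.
\]
We record three consequences.

First, by \eqref{penal}, the function $\hat\tau(x,\cdot)$ is either Lipschitz or identically $-\infty$.

Second, testing \eqref{penal} with $v(y)=p+(q-p)(1+y\cdot\nu/\delta)^+$ and letting $\delta\to0$ gives
\begin{equation}\label{onedim}
\hat\tau(x,p)\le\tau(x,q)+\int_0^1f^\infty\big(x,p+t(q-p),(q-p)\otimes\nu\big)\,dt\qquad\text{for all }q.
\end{equation}

Third, let $\pi_K$ be the projection of $\R^M$ onto $\{|q|\le K\}$. For $v\in W^{1,1}$ we have $\pi_K(v)\to v$ in $W^{1,1}$ and $\F(\pi_K(v))\to\F(v)$ as $K\to\infty$. Indeed, $|\nabla\pi_K(v)|\le|\nabla v|$, and the two maps differ only where $|v|>K$.

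\subsection{Energy measures and gluing}

To $v,w\in W^{1,1}(\Omega;\R^M)$ we associate the following finite measures on $\overline\Omega$:
\begin{align*}
\mu_v&\coloneqq f(\cdot,v,\nabla v)\,\mathcal L^N\llcorner\Omega+\tau(\cdot,v)\,\lambda,\\
m_{v,w}&\coloneqq\beta(1+|\nabla v|+|\nabla w|)\,\mathcal L^N\llcorner\Omega+(c+\Lambda|v|+\Lambda|w|)\,\lambda .
\end{align*}
Both $|\mu_v|$ and $|\mu_w|$ are bounded by $m_{v,w}$. We write $\mu(\varphi)\coloneqq\int\varphi\,d\mu$, so that $\F(v)=\mu_v(1)$. By a \emph{cut-off} we mean a Lipschitz function $\varphi\colon\overline\Omega\to[0,1]$.

\begin{lemma}\label{lem:glue}
Let $v,w\in W^{1,1}$, let $\varphi$ be a cut-off, and let $\e>0$. There is a cut-off $\chi$, equal to $\varphi$ on the set where $\varphi\in\{0,1\}$, such that $z\coloneqq\chi v+(1-\chi)w$ satisfies
\[
\F(z)\le\mu_v(\varphi)+\mu_w(1-\varphi)+\beta\int_\Omega|\nabla\varphi||v-w|\,dx+\e .
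\]
\end{lemma}

We say that $z$ is obtained by \emph{gluing $v$ to $w$ along $\varphi$}. The error $\e$ can be chosen independently of the size of $v$ and $w$, and in the sequel it always tends to zero.

\begin{proof}
For $0\le i<k$ let $\chi_i\coloneqq\min\{1,(k\varphi-i)^+\}$, $z_i\coloneqq\chi_iv+(1-\chi_i)w$, and $T_i\coloneqq\{i<k\varphi<i+1\}$. Outside $T_i$ we have $\mu_{z_i}=\chi_i\mu_v+(1-\chi_i)\mu_w$, by the locality of the gradient. Using the growth conditions on $T_i$, we find
\[
\F(z_i)\le\mu_v(\chi_i)+\mu_w(1-\chi_i)+2m_{v,w}(T_i)+\beta k\int_{T_i\cap\Omega}|\nabla\varphi||v-w|\,dx .
\]
The sets $T_i$ are disjoint and $\frac1k\sum_i\chi_i=\varphi$. Averaging over $i$, we see that one of the $z_i$ has the required property as soon as $2m_{v,w}(\overline\Omega)\le k\e$.
\end{proof}

\section{Integral representation}\label{sec:rep}

Only \ref{H1} and \ref{H2} are assumed in this section. We begin with the alternative in Theorem \ref{thm:rep}.

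\begin{lemma}\label{lem:alt}
If $\F$ is bounded from below on some ball of $L^1$, then it is bounded from below in a neighborhood of every $u\in L^1$.
\end{lemma}

\begin{proof}
By density, $\F\ge-C$ on a ball of radius $\rho$ centered at some $w\in W^{1,1}$. Choose $\delta$ with $\int_{\Omega_\delta}|u-w|\,dx<\rho/2$. Let $v\in W^{1,1}$ satisfy $\|v-u\|_1<\rho/2$, and glue $v$ to $w$ along $\varphi_\delta$. The resulting map $z$ satisfies $\|z-w\|_1<\rho$. Since $f\ge0$ and $\varphi_\delta=1$ on $\partial\Omega$, we have $\mu_v(\varphi_\delta)\le\F(v)$. Therefore
\[
-C\le\F(z)\le\F(v)+\mu_w(1-\varphi_\delta)+\frac\beta\delta\|v-w\|_1+1 .\qedhere
\]
\end{proof}

For the rest of the section we assume that $\Fb\not\equiv-\infty$, so that $\Fb>-\infty$ everywhere. The measures $\mu_{u_n}$ along an optimal sequence need not be bounded in total variation. Nevertheless, they converge when tested with Lipschitz functions.

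\begin{lemma}\label{lem:measure}
For every $u\in BV(\Omega;\R^M)$ there is a finite signed measure $\mb_u$ on $\overline\Omega$ such that:
\begin{itemize}
\item[$(i)$] $\mb_u(\varphi)\le\liminf_n\mu_{v_n}(\varphi)$ for every cut-off $\varphi$ and every sequence $v_n\in W^{1,1}$ with $v_n\to u$ in $L^1$;
\item[$(ii)$] there are $u_n\in W^{1,1}$ with $u_n\to u$ in $L^1$ and $\mu_{u_n}(\varphi)\to\mb_u(\varphi)$ for every Lipschitz $\varphi$.
\end{itemize}
Moreover, $\mb_u(1)=\Fb(u)$ and
\begin{equation}\label{upper}
\mb_u\le\beta(\mathcal L^N+|Du|)\llcorner\Omega+\tau(\cdot,u)\,\lambda .
\end{equation}
\end{lemma}

We call a sequence as in $(ii)$ an \emph{optimal sequence} for $u$.

\begin{proof}
Let $w_n\in W^{1,1}$ converge strictly to $u$. Their traces converge in $L^1(\partial\Omega)$ (see \cite[Theorems 3.9 and 3.88]{AFP}). Along a subsequence, $\mu_{w_n}$ therefore converges weakly-$*$ to a measure $\mu'$ that is bounded above by the right-hand side of \eqref{upper}. In particular $\Fb(u)$ is finite.

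Choose $u_n\to u$ with $\F(u_n)\to\Fb(u)$. If $v_n\to u$ and we glue $v_n$ to $u_n$ along a cut-off $\varphi$, we obtain $z_n\to u$ with
\[
\F(z_n)\le\F(u_n)+\mu_{v_n}(\varphi)-\mu_{u_n}(\varphi)+o(1).
\]
Since $\liminf_n\F(z_n)\ge\Fb(u)$, it follows that
\begin{equation}\label{minimal}
\liminf_{n\to\infty}\big(\mu_{v_n}(\varphi)-\mu_{u_n}(\varphi)\big)\ge0 .
\end{equation}
The same holds with $u_n$ replaced by any of its subsequences.

Set $T_n\coloneqq\mu_{w_n}-\mu_{u_n}$. The numbers $T_n(1)$ are bounded. Applying \eqref{minimal} to $\varphi$ and to $1-\varphi$, we get $\limsup_n|T_n(\varphi)|\le C$ for all cut-offs. Hence
\[
\limsup_n|T_n(\varphi)|\le C\|\varphi\|_\infty\qquad\text{for every Lipschitz }\varphi .
\]
Extract a subsequence along which $T_n(\varphi)$ converges for a countable family of Lipschitz functions that is dense in $C(\overline\Omega)$. By the last estimate, $T_n(\varphi)$ then converges for all Lipschitz $\varphi$. The limit is a positive linear functional by \eqref{minimal}, so it is given by a finite measure $T\ge0$. Now $\mb_u\coloneqq\mu'-T$ satisfies $(ii)$ and \eqref{upper}, and $(i)$ follows from \eqref{minimal}.
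\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Let $\kappa_u\coloneqq\mb_u\llcorner\partial\Omega$. The proof has three steps.

\textbf{Step 1:} We show that $\mb_u(\Omega)=\Bb(u)$. Let $\mb_u^{\,0}$ be the measure given by Lemma \ref{lem:measure} for $\tau=0$. It is nonnegative, and by \eqref{upper} it does not charge $\partial\Omega$. Hence $\mb_u^{\,0}(\Omega)=\Bb(u)$. If a cut-off $\varphi$ has compact support in $\Omega$, then $\mu_v(\varphi)$ does not depend on $\tau$. Properties $(i)$ and $(ii)$ then give $\mb_u(\varphi)=\mb_u^{\,0}(\varphi)$, which proves the claim.

\textbf{Step 2:} We show that for $u,w\in BV$,
\begin{equation}\label{lipdep}
|\kappa_u-\kappa_w|\le\Lambda|u-w|\,\lambda .
\end{equation}
Let $u_n$ and $w_n$ be optimal sequences and let $\psi$ be a cut-off. Glue $u_n$ to $w_n$ along $\psi\varphi_\delta$. The resulting maps $z_{n,\delta}$ satisfy $\limsup_n\|z_{n,\delta}-w\|_1\le\int_{\Omega_\delta}|u-w|\,dx$, which tends to zero with $\delta$. A diagonal argument yields
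\[
\mb_w(1)=\Fb(w)\le\liminf_{\delta\to0}\left(\mb_u(\psi\varphi_\delta)+\mb_w(1-\psi\varphi_\delta)+\beta\int_\Omega|\nabla(\psi\varphi_\delta)||u-w|\,dx\right).
\]
On $\overline\Omega$ the functions $\varphi_\delta$ converge pointwise to the indicator of $\partial\Omega$. By Lemma \ref{lem:layer}$(i)$ we obtain
\[
\kappa_w(\psi)\le\kappa_u(\psi)+\Lambda\int\psi|u-w|\,d\lambda .
\]
Exchanging $u$ and $w$ gives \eqref{lipdep}.

\textbf{Step 3:} By \eqref{lipdep}, the part $\kappa^s$ of $\kappa_u$ that is singular with respect to $\lambda$ does not depend on $u$. By \eqref{upper}, it is nonpositive. Let $Z\subset\partial\Omega$ be a $\lambda$-null Borel set that carries it.

For $w\in W^{1,1}$, Lemma \ref{lem:measure}$(i)$ applied to the constant sequence gives $\mb_w\le\mu_w$. Since $\mu_w(Z)=0$,
\[
\Fb(w)=\mb_w(\overline\Omega\setminus Z)+\kappa^s(Z)\le\F(w)+\kappa^s(Z).
\]
Taking lower semicontinuous envelopes, we find $\Fb(0)\le\Fb(0)+\kappa^s(Z)$. As $\Fb(0)$ is finite, $\kappa^s=0$.

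For $p\in\mathbb Q^M$ let $\tb(\cdot,p)$ be the density of $\kappa_p$ with respect to $\lambda$. By \eqref{lipdep}, for a.e.\ $x$ the map $\tb(x,\cdot)$ is $\Lambda$-Lipschitz on $\mathbb Q^M$, and we extend it to $\R^M$ by continuity. By \eqref{upper}, $\tb\le\tau$. If $u\in BV$, the density of $\kappa_u$ differs from $\tb(x,p)$ by at most $\Lambda|u(x)-p|$, for a.e.\ $x$ and all rational $p$. It is therefore equal to $\tb(x,u(x))$. Together with Step 1, this proves \eqref{rep}.
\end{proof}

We now derive a formula for $\tb$ that is valid whenever \eqref{rep} holds. For $x\in\partial\Omega$ let
\[
\mathbf m(x,p,r)\coloneqq\inf\left\{\mu_v(\overline{B}(x,r)):v\in W^{1,1},\ v=p\text{ in }\Omega\setminus B(x,r),\ \|v-p\|_1\le r^{N-1/2}\right\}.
\]

\begin{proposition}\label{prop:local}
For every $p\in\R^M$ and $\lambda$-a.e.\ $x$,
\[
\tb(x,p)=\lim_{r\to0}\frac{\mathbf m(x,p,r)}{\omega r^{N-1}} .
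\]
\end{proposition}

\begin{proof}
Let $u_n$ be an optimal sequence for $p$, and write $B\coloneqq B(x,r)$. By Besicovitch's differentiation theorem, at $\lambda$-a.e.\ $x$ the quantities $\lambda(B)$, $\mb_p(B)$, and $\mu_p(B)$, divided by $\omega r^{N-1}$, converge to $1$, $\tb(x,p)$, and $\tau(x,p)$. The same is true for closed balls.

\textbf{Step 1:} Glue $u_n$ to $p$ along a cut-off $\varphi$ with compact support in $B$. For large $n$ the result is admissible, so $\mathbf m(x,p,r)\le\mb_p(\varphi)+\mu_p(\overline B)-\mu_p(\varphi)$. Letting $\varphi$ increase to the indicator of $B$ gives
\[
\mathbf m(x,p,r)\le\mb_p(B)+\mu_p(\partial B).
\]
This is the required bound on the upper limit.

\textbf{Step 2:} Fix $\delta>0$. Let $G$ be the set of $x\in\partial\Omega$ such that
\[
\mathbf m(x,p,r)<\mb_p(\overline B)-\delta\lambda(\overline B)
\]
for arbitrarily small $r$, and let $a$ be its outer $\lambda$-measure. It suffices to prove that $a=0$.

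Let $\e>0$. By the Vitali--Besicovitch covering theorem \cite[Section 1.5]{EG}, there are finitely many disjoint closed balls of this kind, with radii $r_i<\e$, whose union $A$ satisfies $\lambda(A)\ge a/2$. Combining competitors in these balls, we obtain $v\in W^{1,1}$, equal to $p$ outside $A$, with
\[
\mu_v(A)\le\mb_p(A)-\delta a/2,\qquad\|v-p\|_1\le\sum_ir_i^{N-1/2}\le C\sqrt\e .
\]
Here we used that $\lambda(B(x,r))\ge r^{N-1}/C$ for $x\in\partial\Omega$ and small $r$.

Glue $v$ to $u_n$ along $\varphi\coloneqq(1-j\dist(\cdot,A))^+$. Since $\nabla\varphi=0$ a.e.\ in $A$, the term $\int|\nabla\varphi||v-u_n|\,dx$ tends to zero as $n\to\infty$. Taking first $j$ and then $n$ large, we get a map $z$ with $\|z-p\|_1\le2C\sqrt\e$ and
\[
\F(z)\le\mu_v(A)+\mb_p(\overline\Omega\setminus A)+\e\le\Fb(p)-\delta a/2+\e .
\]
Letting $\e\to0$ gives $a=0$.
\end{proof}

\section{Liminf inequality}\label{sec:liminf}

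In this section and the next we assume \ref{H1}--\ref{H3}. Our aim here is the following statement.

\begin{proposition}\label{prop:liminf}
If $\F$ is subcritical, then $\Fb=+\infty$ outside $BV$, and for every $p\in\R^M$ we have $\tb(\cdot,p)\ge\hat\tau(\cdot,p)$ $\lambda$-a.e.
\end{proposition}

We call $x_0\in\partial\Omega$ a \emph{good point} if it has two properties. The first is that it belongs to the reduced boundary. Then the sets $(\Omega-x_0)/r$ converge locally in measure to $\{y\cdot\nu(x_0)<0\}$, and their surface measures converge weakly-$*$ (see \cite[Theorem 3.59]{AFP}). The second is that
\begin{equation}\label{leb}
\lim_{r\to0}\frac1{r^{N-1}}\int_{B(x_0,r)}\sup_{|q|\le K}|\tau(x,q)-\tau(x_0,q)|\,d\lambda(x)=0\qquad\text{for all }K .
\end{equation}
Almost every point is good, because \eqref{leb} holds at every common Lebesgue point of the functions $\tau(\cdot,q)$, $q\in\mathbb Q^M$.

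On a Lipschitz boundary, the energy of a sequence may concentrate on the small set where $\partial\Omega$ is far from its tangent plane. For uniformly bounded sequences this set can be discarded.

\begin{lemma}\label{lem:blowup}
Let $a_n\in W^{1,1}$ satisfy $|a_n|\le K$, $a_n\to p$ in $L^1$, and $\sup_n\F(a_n)<\infty$. Along a subsequence, $\mu_{a_n}$ converges weakly-$*$ to a measure $\mu$. Its singular part with respect to $\lambda$ is nonnegative, and its density $\theta$ satisfies $\theta\ge\hat\tau(\cdot,p)$ $\lambda$-a.e.
\end{lemma}

\begin{proof}
Since $\mu_{a_n}\ge-(c+\Lambda K)\lambda$, the measures are bounded in total variation. We may assume that both $\mu_{a_n}$ and $|\mu_{a_n}|$ converge weakly-$*$. The same lower bound gives the sign of the singular part.

\textbf{Step 1:} In a chart, $\Omega=\{x_N>\gamma(x')\}$. A Lipschitz function agrees, together with its gradient, with a $C^1$ function outside a set of arbitrarily small measure (see \cite[Section 6.6]{EG}). Hence $\lambda$-a.e.\ $x_0$ is a good point with two further properties:
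\begin{itemize}
\item $\mu(B(x_0,r))/(\omega r^{N-1})\to\theta(x_0)\in\R$;
\item for some $\gamma_1\in C^1(\R^{N-1})$, the point $x_0'$ belongs to $\{\gamma=\gamma_1,\nabla\gamma=\nabla\gamma_1\}$ and is a density point of this set.
\end{itemize}
Fix such a point. Set $\nu\coloneqq\nu(x_0)$, $\Omega_1\coloneqq\{x_N>\gamma_1(x')\}$, and
\[
\Psi(y)\coloneqq x_0+y+\big(\gamma_1(x_0'+y')-\gamma_1(x_0')-\nabla\gamma_1(x_0')\cdot y'\big)e_N .
\]
Then $\Psi$ is a volume-preserving $C^1$ diffeomorphism that maps $\{y\cdot\nu<0\}$ onto $\Omega_1$, and $\nabla\Psi(0)=I$. Moreover,
\begin{equation}\label{symdiff}
\hno\big((\partial\Omega\triangle\partial\Omega_1)\cap B(x_0,r)\big)=o(r^{N-1}).
\end{equation}

Choose $r_j\to0$ such that the limit of $|\mu_{a_n}|$ does not charge the boundary of $B_j\coloneqq B(x_0,r_j)$. Then choose $v_j\coloneqq a_{n_j}$ with $n_j$ so large that
\begin{equation}\label{vj}
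\mu_{v_j}(B_j)=\omega\theta(x_0)r_j^{N-1}+o(r_j^{N-1}),\qquad\|v_j-p\|_1=o(r_j^N).
\end{equation}
By \ref{H3} and \eqref{leb}, we also have $\int_{\Omega\cap B_j}|\nabla v_j|\,dx\le Cr_j^{N-1}$.

\textbf{Step 2:} We move $v_j$ to the domain $\Omega_1$. Use Lemma \ref{lem:layer}$(ii)$ to change the trace of $v_j$ to $p$ on $Z_j\coloneqq(\partial\Omega\setminus\partial\Omega_1)\cap B_j$, keeping it unchanged elsewhere, and compose the result with $\pi_K$. By \eqref{symdiff}, if $\delta=\delta_j$ is small enough, we obtain a map $w_j$ that equals $v_j$ outside $\Omega_{\delta_j}$ and satisfies
\[
|w_j|\le K,\qquad\|w_j-p\|_1=o(r_j^N),\qquad\int_{\Omega_{\delta_j}}(1+|\nabla w_j|)\,dx=o(r_j^{N-1}).
\]
Extend $w_j$ by $p$ outside $\Omega$. Since $\partial\Omega\cap\Omega_1\cap B_j\subset Z_j$, no jump is created in $\Omega_1\cap B_j$, and so $w_j\in W^{1,1}(\Omega_1\cap B_j;\R^M)$. At almost every point of $\partial\Omega\cap\partial\Omega_1\cap B_j$ the two domains have the same tangent half-space. Hence the trace of $w_j$ from $\Omega_1$ equals there the trace of $v_j$.

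\textbf{Step 3:} Let $V_j(y)\coloneqq w_j(\Psi(r_jy))$. For each $t<1$ this is a Sobolev map on $tB_\nu$ when $j$ is large, and $V_j\to p$ in $L^1(tB_\nu)$. By Fubini's theorem, along a subsequence,
\[
\int_{tS_\nu}|V_j-p|\,d\hno\to0\qquad\text{for a.e.\ }t\in(0,1).
\]
Fix such a $t$.

Let $\e>0$. By \ref{H3} and the uniform continuity of $f^\infty$ on compact sets, there is $C_\e$ such that
\[
f^\infty(x_0,q,\xi A)\le f(x,q,\xi)+\e|\xi|+C_\e
\]
whenever $|q|\le K$, $x\in\Omega$ is close to $x_0$, and $A$ is close to $I$. We use this with $A=\nabla\Psi$. Recalling that $f\ge0$, that $\nabla w_j=0$ outside $\Omega$, and the gradient bounds of Steps 1 and 2, we get
\[
\int_{tB_\nu}f^\infty(x_0,V_j,\nabla V_j)\,dy\le\frac1{r_j^{N-1}}\int_{\Omega\cap B_j}f(x,v_j,\nabla v_j)\,dx+o(1).
\]
Next, $\tau(x_0,\cdot)$ is bounded on $\{|q|\le K\}$, and the tangential Jacobian of $\Psi$ tends to $1$ at the origin. By \eqref{leb} and \eqref{symdiff}, we thus have
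\[
\int_{tD_\nu}\tau(x_0,V_j)\,d\hno\le\frac1{r_j^{N-1}}\int_{B_j}\tau(x,v_j)\,d\lambda+C(1-t^{N-1})+o(1),
\]
with $C$ independent of $t$. Add the two estimates and use \eqref{vj}, together with \eqref{penal} rescaled to $tB_\nu$. This gives
\[
\omega t^{N-1}\hat\tau(x_0,p)\le\omega\theta(x_0)+C(1-t^{N-1}),
\]
and we let $t\to1$.
\end{proof}

It remains to make an optimal sequence uniformly bounded. Its large values may carry negative energy, so they cannot simply be removed. Instead we transfer them to another map, whose energy cannot be lowered by much.

\begin{lemma}\label{lem:swap}
Let $\Fb(p)$ be finite, and let $u_n\to p$ in $L^1$ be bounded in $W^{1,1}$ with $\F(u_n)\to\Fb(p)$. For every $\e>0$ there is a uniformly bounded sequence $a_n\to p$ in $L^1$ with $\limsup_n\F(a_n)\le\Fb(p)+2\e$.
\end{lemma}

\begin{proof}
By truncation, there are bounded maps $w_m\to p$ with $\F(w_m)\to\Fb(p)\le\liminf_m\Fb(w_m)$. We can therefore fix a bounded $w\in W^{1,1}$ with
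\[
\F(w)\le\Fb(w)+\e .
\]
Let $k_0>\max\{\|w\|_\infty,|p|\}$ and $k_j\coloneqq2^jk_0$. The sets $T_{n,j}\coloneqq\{x\in\overline\Omega:k_j<|u_n(x)|<2k_j\}$ are disjoint for different $j$, and $m_{u_n,w}(\overline\Omega)$ is bounded in $n$. Hence there is $J$ such that for every $n$ some $j=j(n)\le J$ satisfies $10\,m_{u_n,w}(T_{n,j})\le\e$. With this $j$, define
\[
\chi_n\coloneqq\min\{1,(|u_n|/k_j-1)^+\},\qquad a_n\coloneqq(1-\chi_n)u_n+\chi_nw,\qquad b_n\coloneqq\chi_nu_n+(1-\chi_n)w .
\]
These maps belong to $W^{1,1}$, and $|a_n|\le2k_J$.

Outside $T_{n,j}$ we have $\mu_{a_n}+\mu_{b_n}=\mu_{u_n}+\mu_w$. On $T_{n,j}$ we have $|\nabla\chi_n||u_n-w|\le3|\nabla u_n|$, so $|\mu_{a_n}|$ and $|\mu_{b_n}|$ are bounded there by $4m_{u_n,w}$. Consequently,
\[
\F(a_n)+\F(b_n)\le\F(u_n)+\F(w)+\e .
\]
Finally,
\[
\|a_n-u_n\|_1=\|b_n-w\|_1\le\int_{\{|u_n|>k_0\}}|u_n-w|\,dx\to0 .
\]
Thus $a_n\to p$ and $\liminf_n\F(b_n)\ge\Fb(w)\ge\F(w)-\e$, which gives the claim.
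\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liminf}]
We may take $\e\le\alpha$ in the definition of subcriticality and apply Lemma \ref{lem:alt} to the density $f-\e|\xi|$. It follows that $\Fb>-\infty$, and that every $L^1$-convergent sequence with $\F$ bounded from above is bounded in $W^{1,1}$. In particular, $\Fb=+\infty$ outside $BV$.

Given $p$ and $\e$, let $a_n$ be as in Lemma \ref{lem:swap}, and let $\mu$ and $\theta$ be as in Lemma \ref{lem:blowup}. By Lemma \ref{lem:measure}, the measure $\mu-\mb_p$ is nonnegative, and its mass is at most $2\e$. Hence
\[
\theta\ge\max\{\tb(\cdot,p),\hat\tau(\cdot,p)\}\quad\text{a.e.},\qquad\int\big(\theta-\tb(\cdot,p)\big)\,d\lambda\le2\e .
\]
Letting $\e\to0$ completes the proof.
\end{proof}

\section{Limsup inequality}\label{sec:limsup}

The opposite inequality does not need subcriticality.

\begin{proposition}\label{prop:limsup}
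If $\Fb\not\equiv-\infty$, then $\tb(x,p)\le\hat\tau(x,p)$ for $\lambda$-a.e.\ $x$ and all $p$.
\end{proposition}

\begin{proof}
Let $x$ be a good point at which Proposition \ref{prop:local} holds for all $p\in\mathbb Q^M$, and fix such a $p$.

The functional in \eqref{penal} is continuous on $W^{1,1}(B_\nu;\R^M)$. Its infimum may therefore be taken over restrictions of bounded Lipschitz maps $v$ defined on $\R^N$. For such a map, let
\[
v^\delta(y)\coloneqq p+\min\{1,(1-|y|)^+/\delta\}(v(y)-p).
\]
Since $f^\infty\le\beta|\xi|$, we have $\limsup_{\delta\to0}E_x(v^\delta)\le E_x(v)+\beta\int_{S_\nu}|v-p|\,d\hno$. Hence $\omega\hat\tau(x,p)$ is the infimum of $E_x(v)$ over Lipschitz maps equal to $p$ outside the unit ball.

Let $v$ be one of these, and set $v_r\coloneqq v((\cdot-x)/r)$. Then $\|v_r-p\|_1\le Cr^N$, so $v_r$ is admissible for $\mathbf m(x,p,r)$ when $r$ is small. With $\Omega^r\coloneqq(\Omega-x)/r$, we have
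\[
\frac{\mu_{v_r}(\overline B(x,r))}{r^{N-1}}=\int_{\Omega^r\cap B(0,1)}rf\big(x+ry,v,\nabla v/r\big)\,dy+\int_{\partial\Omega^r\cap\overline B(0,1)}\tau(x+ry,v)\,d\hno .
\]
By \ref{H3} and the definition of a good point, the right-hand side converges to $E_x(v)$. Proposition \ref{prop:local} now gives $\tb(x,p)\le\hat\tau(x,p)$ for rational $p$. In particular $\hat\tau(x,\cdot)$ is finite, hence Lipschitz, and the inequality extends to all $p$.
\end{proof}

Since both densities are continuous in $p$, Propositions \ref{prop:liminf} and \ref{prop:limsup} prove the first assertion of Theorem \ref{thm:cell} and its part $(i)$.

\section{The critical case}\label{sec:crit}

\subsection{The threshold}
In this subsection $\tau$ denotes the original density.

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Let $s_c$ be the supremum of those $s$ for which $\F_s$ is bounded from below on some ball of $L^1$. By \ref{H2}, \ref{H3}, and the trace inequality, $s_c>0$. For $s>s_c$ the relaxation is identically $-\infty$ by definition. If $s<s_c$, choose $s'>s$ such that $\F_{s'}$ is bounded from below on a ball. Then
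\[
\F_s(u)=\frac s{s'}\F_{s'}(u)+\Big(1-\frac s{s'}\Big)\B(u)\ge\frac s{s'}\F_{s'}(u)+\Big(1-\frac s{s'}\Big)\alpha\|\nabla u\|_1,
\]
so $\F_s$ is subcritical.
\end{proof}

The next result extends the role of $q_{\partial\Omega}$ to general energies. The localization argument in its proof is that of Giusti \cite{Gi}.

\begin{proposition}\label{prop:threshold}
Assume \ref{H1}--\ref{H3}, with $f^\infty$ independent of $p$ and with the constant $C$ in \ref{H3} independent of $K$. Let $\tau^\infty$ be a Borel function, positively $1$-homogeneous in $p$, with $|\tau^\infty(x,p)|\le\beta|p|$. Suppose that for each $\e>0$ there is $c_\e\in L^1(\partial\Omega)$ with $|\tau-\tau^\infty|\le\e|p|+c_\e(x)$. For $x_0\in\partial\Omega$ define
\[
q(x_0)\coloneqq\lim_{\rho\to0}\sup\left\{\frac{\big(\int\tau^\infty(x,v)\,d\lambda\big)^-}{\int_\Omega f^\infty(x,\nabla v)\,dx}:v\in W^{1,1}\setminus\{0\},\ v=0\text{ outside }B(x_0,\rho)\right\}.
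\]
Then $s_c=1/\sup_{\partial\Omega}q$.
\end{proposition}

\begin{proof}
Suppose that $\sup q<Q<1/s$. Cover $\partial\Omega$ by finitely many balls in which the quotient is at most $Q$. Let $\psi_i\ge0$ be smooth functions supported in these balls, with $\sum\psi_i\le1$ everywhere and $\sum\psi_i=1$ on $\partial\Omega$. Continuity and homogeneity give $f^\infty(x,\xi+\zeta)\le f^\infty(x,\xi)+\e|\xi|+C_\e|\zeta|$. Summing the inequalities for the maps $\psi_iv$, we get
\[
-\int\tau^\infty(x,v)\,d\lambda\le Q\int_\Omega f^\infty(x,\nabla v)\,dx+Q\e\|\nabla v\|_1+C_\e'\|v\|_1 .
\]
By the trace inequality it follows that
\[
\F_s(v)\ge\big((1-sQ)\alpha-C\e\big)\|\nabla v\|_1-C_\e''(1+\|v\|_1),
\]
with $C$ independent of $\e$. Hence $s\le s_c$.

Suppose instead that $sq(x_0)>1$. Then there are $\eta>0$ and maps $v_j$, vanishing outside $B(x_0,1/j)$, such that $\|\nabla v_j\|_1=1$ and
\[
\int_\Omega f^\infty(x,\nabla v_j)\,dx+s\int\tau^\infty(x,v_j)\,d\lambda\le-\eta .
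\]
The H\"older and Sobolev inequalities give $\|v_j\|_1\le C/j$ for large $j$. Thus $\sqrt j\,v_j\to0$ in $L^1$, while $\F_s(\sqrt j\,v_j)\le C-\eta\sqrt j/2$. Hence $s\ge s_c$.
\end{proof}

\subsection{Scalar problems}

For $M=1$ the exchange in Lemma \ref{lem:swap} can be made without error, thanks to the identity
\begin{equation}\label{lattice}
\F(v\vee w)+\F(v\wedge w)=\F(v)+\F(w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cell}$(ii)$]
\textbf{Step 1:} We prove \eqref{scalar}. Denote the integral there by $d(p,q)$. One inequality is \eqref{onedim}.

For the other, let $z(t)$ be the element of least norm in the subdifferential of $f^\infty(x,t,\cdot)$ at $\nu$ if $t\ge p$, and at $-\nu$ if $t<p$. This is a bounded Borel function. Set $\Phi(q)\coloneqq\int_p^qz(t)\,dt$. By convexity and homogeneity,
\[
\Phi(q)\cdot\nu=d(p,q),\qquad\dive\Phi(v)=z(v)\cdot\nabla v\le f^\infty(x,v,\nabla v).
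\]
If $v=p$ on $S_\nu$, the divergence theorem gives $E_x(v)\ge\int_{D_\nu}(d(p,v)+\tau(x,v))\,d\hno$. This proves \eqref{scalar}, both for the original density and for $\tau_\Lambda$.

Since $d$ satisfies the triangle inequality and $d(p,q)\le\beta|p-q|$, the function $\hat\tau$ is Carath\'eodory, $\beta$-Lipschitz in $p$, and equal to its own cell density. Moreover $\tb\le\hat\tau\le\tau$, so the functional with density $\hat\tau$ lies between $\Fb$ and $\F$ and has the same envelope. We may therefore assume that $\tau=\hat\tau$.

\textbf{Step 2:} Suppose, for a contradiction, that $\eta\coloneqq\int(\tau(x,p)-\tb(x,p))\,d\lambda>0$ for some $p$. Glue an optimal sequence for $p$ to the constant $p$ along $\varphi_\delta$, and take a diagonal sequence. This gives $v_n\to p$, equal to $p$ outside $\Omega_{\delta_n}$ with $\delta_n\to0$, such that
\[
\limsup_n\F(v_n)\le\B(p)+\int\tb(x,p)\,d\lambda=\F(p)-\eta .
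\]
By \eqref{lattice}, along a subsequence either $v_n\vee p$ or $v_n\wedge p$ has energy at most $\F(p)-\eta/3$. The two cases are symmetric, so we assume that $v_n\ge p$ and $\F(v_n)\le\F(p)-\eta/3$.

Let $w\ge p$ be a bounded Sobolev function. The functions $v_n\wedge w$ are uniformly bounded and equal to $p$ outside $\Omega_{\delta_n}$. Every weak-$*$ limit of their energy measures thus agrees with $\mu_p$ in $\Omega$. By Lemma \ref{lem:blowup}, on $\partial\Omega$ such a limit is at least $\hat\tau(\cdot,p)\lambda=\tau(\cdot,p)\lambda$. Hence $\liminf_n\F(v_n\wedge w)\ge\F(p)$, and \eqref{lattice} yields
\[
\limsup_n\F(v_n\vee w)\le\F(w)-\eta/3 .
\]
Since $v_n\vee w\to w$ in $L^1$, truncation gives a bounded $w'\ge p$, arbitrarily close to $w$ in $L^1$, with $\F(w')\le\F(w)-\eta/4$. Starting from $w=p$ and iterating, we find $\Fb(p)=-\infty$, a contradiction.
\end{proof}

\subsection{Dependence on the curvature}

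The example below rests on the following mechanism. The density $\tau$ rewards a sparse set of large values $p_k$, each of which can be reached without extra cost only across a line with a specific normal $\nu_k$. A typical straight boundary stays too far from all the $\nu_k$ to profit from them. A disc can be approximated by inscribed polygons having exactly these normals.

\begin{proof}[Proof of Theorem \ref{thm:curv}]
For $p\in\R^7$ let $p'\coloneqq(p_1,p_2)$, and let $J(a_1,a_2)\coloneqq(-a_2,a_1)$.

\textbf{Step 1:} We define $\tau$ and $G$. The index $k$ runs over the pairs $(n,i)$ with $n\ge1$ and $1\le i\le12^n$. For each $n$, divide $\mathbb S^1$ into $12^n$ equal arcs, and let $\nu_k$ be their midpoints. Set
\[
\rho_k\coloneqq c_02^{-n},\qquad t_k\coloneqq A\,100^n,
\]
where $c_0\in(0,1)$ is small and $A\ge1$ is chosen below.

Since $\sum_k\rho_k^4=3c_0^4$, we can choose points $y_k\in\mathbb S^4$, in order of increasing $n$, such that $|y_k-y_l|\ge2(\rho_k+\rho_l)$ for $k\ne l$. Indeed, at each stage the excluded set lies in the union of the earlier balls $B(y_l,4\rho_l)$, and these do not cover $\mathbb S^4$ if $c_0$ is small. Put
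\[
e_k\coloneqq(\nu_k,y_k)/\sqrt2\in\mathbb S^6,\qquad p_k\coloneqq t_ke_k .
\]
The caps $\{e\in\mathbb S^6:|e-e_k|\le\rho_k\}$ are then disjoint. Define
\[
\tau(p)\coloneqq\min\Big\{2|p|,\ \inf_k\big(2|p-p_k|-t_k-1\big)\Big\}.
\]
This function is $2$-Lipschitz, so $\tau_\Lambda=\tau$. It satisfies $\tau\ge-|p|-1$, $\tau(0)=0$, and $\tau(p_k)=-t_k-1$.

Finally, let $\e_k\coloneqq480\sqrt2/(t_k\rho_k^3)$ and
\[
G\coloneqq\{\nu\in\mathbb S^1:|J\nu_k\cdot\nu|\ge\e_k\text{ for all }k\}.
\]
We have
\[
\mathcal H^1(\mathbb S^1\setminus G)\le2\pi\sum_k\e_k=\frac{C}{Ac_0^3}\sum_n\Big(\frac{96}{100}\Big)^n,
\]
which is less than $\e$ if $A$ is large.

\textbf{Step 2:} On a $C^2$ domain we have $\int|v|\,d\lambda\le\|\nabla v\|_1+C\|v\|_1$ (see \cite[Theorem 2.14]{CG}). Hence $\F(v)\ge-\lambda(\partial\Omega)-C\|v\|_1$, and $\Fb>-\infty$. The same inequality gives $\mathbf m(x,0,r)\ge-\lambda(\overline B(x,r))-Cr^{3/2}$. By Proposition \ref{prop:local}, $\tb(\cdot,0)\ge-1$ a.e.

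Now let $\Omega$ be the unit disc, fix $n$, and put $\ell\coloneqq\pi12^{-n}$. The circular segments $\{x\in\Omega:x\cdot\nu_k>\cos\ell\}$, $k=(n,i)$, are disjoint. Consider
\[
v(x)\coloneqq\sum_{i}p_k\min\{1,(x\cdot\nu_k-\cos\ell)^+/\delta\}.
\]
In each segment $\nabla v$ is a multiple of $p_k\otimes\nu_k$. Since $p_k'$ is parallel to $\nu_k$, we have $f(\nabla v)=|\nabla v|$. Therefore
\[
\lim_{\delta\to0}\F(v)=\sum_i\big(2t_k\sin\ell-2\ell(t_k+1)\big)\le-2\pi .
\]
The segments lie in the annulus $\{\cos\ell<|x|<1\}$, so
\[
\|v\|_1\le A\,100^n\pi\sin^2\ell\le A\pi^3(100/144)^n .
\]
Letting $n\to\infty$ gives $\Fb(0)\le-2\pi$. As $\Bb(0)=0$ and $\tb(\cdot,0)\ge-1$, this proves $(ii)$.

\textbf{Step 3:} Fix $\nu\in G$. We construct a calibration for the half-plane. Let $U(r)\coloneqq r^2(1-r)^2$, so that $(U')^2\le4U$ on $[0,1]$ and $\int_0^1U\,dr=1/30$. On the $k$-th cap, with $r\coloneqq|e-e_k|/\rho_k$, set
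\[
\phi(e)\coloneqq\frac{\rho_k^2}4U(r),\qquad s(e)\coloneqq\operatorname{sign}(J\nu_k\cdot\nu)\,\frac{\rho_k^3}{16}\int_r^1U(t)\,dt .
\]
Set $\phi=s=0$ outside the caps. These functions are of class $C^1$ on $\mathbb S^6$, and their tangential gradients satisfy $|\nabla\phi|^2\le\phi$ and $|\nabla s|\le\phi/4$. Also $\phi\le1/2$ and $|s|\le1$.

Extend $\phi$ and $s$ to $\R^7\setminus\{0\}$ as $0$-homogeneous functions, and define
\[
\psi(p)\coloneqq|p|(1-\phi(p)),\qquad\Phi(p)\coloneqq\psi(p)\nu+s(p)Jp',\qquad\Phi(0)\coloneqq0 .
\]
We have $|\nabla\psi|^2\le(1-\phi)^2+\phi\le(1-\phi/4)^2$. Hence
\begin{equation}\label{room}
|\nabla\psi(p)|+|p||\nabla s(p)|\le1 .
\end{equation}
The map $\Phi$ is Lipschitz, and it is of class $C^1$ away from the origin. For a Sobolev map $v$, the chain rule and \eqref{room} give, a.e.\ on $\{v\neq0\}$,
\[
\dive\Phi(v)=\nabla\psi(v)\cdot(\nabla v\,\nu)+\nabla s(v)\cdot(\nabla v\,Jv')+s(v)(\partial_2v_1-\partial_1v_2)\le f(\nabla v).
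\]
On $\{v=0\}$ both $\dive\Phi(v)$ and $f(\nabla v)$ vanish almost everywhere.

By \eqref{room} again, $\Phi\cdot\nu$ is $2$-Lipschitz. It vanishes at the origin, and
\[
\Phi(p_k)\cdot\nu=t_k+\frac{t_k\rho_k^3}{480\sqrt2}\,|J\nu_k\cdot\nu|\ge t_k+1 .
\]
It follows that $\Phi\cdot\nu\ge-\tau$ on all of $\R^7$. For $v$ vanishing on $S_\nu$, the divergence theorem now gives
\[
\int_{B_\nu}f(\nabla v)\,dy\ge\int_{D_\nu}\Phi(v)\cdot\nu\,d\mathcal H^1\ge-\int_{D_\nu}\tau(v)\,d\mathcal H^1 .
\]
Since $\tau(0)=0$, the cell density at $p=0$ is zero. After rescaling, the same inequality shows that $\mathbf m(x,0,r)=0$ for small $r$ whenever $x$ is interior to a straight piece of $\partial\Omega$ with normal $\nu$. Proposition \ref{prop:local} gives $(i)$.
\end{proof}

\section{The Yosida transform and further remarks}\label{sec:yosida}

We use the following theorem of Kirchheim and Kristensen \cite{KK}. If $h\colon\R^{M\times N}\to\R$ is rank-one convex and positively $1$-homogeneous, and $A$ has rank one, then there is a linear function that lies below $h$ and agrees with it at $A$. If $h$ is differentiable at $A$, this means that
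\begin{equation}\label{KK}
Dh(A):\xi\le h(\xi)\qquad\text{for all }\xi\in\R^{M\times N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:yosida}]
Set $g(a)\coloneqq h(a\otimes\nu)$. This function is convex and positively $1$-homogeneous, hence subadditive.

\textbf{Step 1:} We prove that $(i)$ and $(ii)$ are equivalent. We always have $\hat\tau\le\tau_Y$, by \eqref{onedim} (enlarging $\beta$ if necessary). If $(ii)$ holds and $v=p$ on $S_\nu$, then
\[
E_x(v)\ge\int_{D_\nu}\big(g(v-p)+\tau(v)\big)\,d\hno\ge\omega\tau_Y(p),
\]
which gives $(i)$.

If $(ii)$ fails, then by truncation it fails for a bounded map $v$. Let $\tau\coloneqq-\theta\min\{g,K\}$, with $K\coloneqq\|g(v)\|_\infty$ and with $\theta<1$ close to $1$. Then $E_x(v)<0$, so $\hat\tau(0)<0=\tau(0)$. By subadditivity, $\tau(p)-\tau(q)\le\theta g(q-p)$, and therefore $\tau_Y=\tau$. This disproves $(i)$ and also proves the last assertion of the theorem.

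\textbf{Step 2:} We prove that $(iii)$ implies $(ii)$. Define $\Phi\colon\R^M\to\R^N$ by
\[
\Phi(a)\coloneqq Dh(a\otimes\nu)^Ta,\qquad\Phi(0)\coloneqq0 .
\]
This map is positively $1$-homogeneous and of class $C^1$ away from the origin, hence Lipschitz. By Euler's identity, $\Phi(a)\cdot\nu=g(a)$. Its derivative in the direction $a_1$ satisfies
\[
\partial_{a_1}\Phi(a)\cdot b=Dh(a\otimes\nu):(a_1\otimes b)+D^2h(a\otimes\nu)[a_1\otimes\nu,a\otimes b].
\]
By $(iii)$ and \eqref{KK}, for a Sobolev map $v$ we get
\[
\dive\Phi(v)=Dh(v\otimes\nu):\nabla v\le h(\nabla v)\qquad\text{a.e.\ on }\{v\ne0\}.
\]
On $\{v=0\}$ both $\dive\Phi(v)$ and $h(\nabla v)$ vanish almost everywhere. The divergence theorem gives $(ii)$.

\textbf{Step 3:} We prove that $(ii)$ implies $(iii)$. For $b=\nu$ the identity follows from the homogeneity of $h$, so let $b\perp\nu$. Fix $a_0\ne0$ and $a_1$. For $y'\in D_\nu$ put $a(y')\coloneqq a_0+(b\cdot y')a_1$. Let $m\ge0$ be a smooth function on $D_\nu$, supported in a small neighborhood of the origin in which $a\ne0$. For $t>0$ define
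\[
v_\delta(y'-t\nu)\coloneqq a(y')\Big(1-\frac t{\delta m(y')}\Big)^+
\]
where $m(y')>0$, and set $v_\delta\coloneqq0$ elsewhere.

This map is locally Lipschitz in $B_\nu$. With $s\coloneqq t/(\delta m)$, on the set $\{0<s<1\}$ we have
\[
\delta m\,\nabla v_\delta=a\otimes\nu+\delta\big((1-s)m\nabla a+s\,a\otimes\nabla m\big).
\]
Hence $v_\delta\in W^{1,1}$. It vanishes on $S_\nu$ when $\delta$ is small, and its trace on $D_\nu$ is $a$ on $\{m>0\}$ and zero elsewhere. We change variables from $t$ to $s$, expand in $\delta$, and integrate by parts in $y'$. This gives
\begin{align*}
\int_{B_\nu}h(\nabla v_\delta)\,dy-\int_{D_\nu}g(v_\delta)\,dy'
&=\frac\delta2\int_{\{m>0\}}Dh(a\otimes\nu):(m\nabla a+a\otimes\nabla m)\,dy'+o(\delta)\\
&=-\frac\delta2\int_{\{m>0\}}m\,D^2h(a\otimes\nu)[a_1\otimes\nu,a\otimes b]\,dy'+o(\delta).
\end{align*}
By $(ii)$ the left-hand side is nonnegative. Since $m$ is arbitrary, $D^2h(a_0\otimes\nu)[a_1\otimes\nu,a_0\otimes b]\le0$. Replacing $a_1$ by $-a_1$ gives $(iii)$.
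\end{proof}

On smooth domains the same condition excludes the phenomenon of Theorem \ref{thm:curv}. For $h=\sigma|\cdot|$, the following result contains \cite[Theorem 1.4$(i)$]{CG}.

\begin{proposition}\label{prop:C2}
Let $\partial\Omega$ be of class $C^2$. Let $f=h(\xi)$ satisfy the hypotheses and condition $(iii)$ of Theorem \ref{thm:yosida} for every unit vector $\nu$. If $\tau$ satisfies \ref{H2} and $\tau(x,p)\ge-c(x)-h(p\otimes\nu(x))$, then \eqref{rep} holds with $\tb=\tau_Y$.
\end{proposition}

\begin{proof}
Extend $\nu$ to a $C^1$ unit vector field near $\partial\Omega$. Let $\zeta$ be a smooth cut-off, equal to $1$ on $\partial\Omega$ and supported where this field is defined, and set
\[
\Phi(x,a)\coloneqq\zeta(x)Dh(a\otimes\nu(x))^Ta .
\]
As in Step 2 above, $\dive\Phi(x,v)\le h(\nabla v)+C|v|$. Hence
\[
\int h(v\otimes\nu)\,d\lambda\le\B(v)+C\|v\|_1\qquad\text{for all }v\in W^{1,1}.
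\]
In particular, $\Fb>-\infty$.

By the subadditivity of $a\mapsto h(a\otimes\nu)$, the function $\tau_Y(\cdot,p)$ is integrable, and it is not changed when $\tau$ is replaced by $\tau_\Lambda$. Applying the last inequality to $v-p$, with $v$ admissible for $\mathbf m(x,p,r)$, we obtain
\[
\mathbf m(x,p,r)\ge\int_{\overline B(x,r)}\tau_Y(\cdot,p)\,d\lambda-Cr^{N-1/2}.
\]
Proposition \ref{prop:local} gives $\tb\ge\tau_Y$. Proposition \ref{prop:limsup} and \eqref{onedim} give $\tb\le\hat\tau\le\tau_Y$.
\end{proof}

\end{document}
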